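# Multi-bubble blow-up for the $L^2$-critical half-wave equation: arbitrary rates, residual profiles and a sharp phase condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which configurations of finitely many bubbles, located at distinct points and shrinking at scales $\omega_kt^2$, are realized by solutions of the one-dimensional $L^2$-critical half-wave equation. The rates $\omega_k>0$ are arbitrary. The bubbles may be superposed on any $H^3$ residual profile, of any size, that satisfies two linear conditions at each singular point. The phases, however, are constrained. Bubbles with equal rates exchange mass through their tails, and a solution exists if and only if this exchange is balanced. This extends the multi-bubble theorem of Cao, Su and Zhang, and shows that their statement requires a restriction on the phases. The main tool is a virial functional that is bounded on $L^2$.

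## 1. Introduction and main results

### 1.1. Introduction

We study the focusing half-wave equation
$$i\partial_tu=Du-|u|^2u,\qquad x\in\mathbb R,\qquad D=(-\partial_x^2)^{1/2}.\tag{1.1}$$
It is a basic model of a mass-critical equation with nonlocal dispersion. It has no pseudo-conformal symmetry, and its ground state decays only like $|x|^{-2}$. Hence no explicit blow-up solution is available, and bubbles at distinct points influence each other.

For the mass-critical nonlinear Schrödinger equation (NLS), Merle [11] constructed solutions blowing up at finitely many prescribed points. Bourgain and Wang [1] added a residual profile to one bubble, and Röckner, Su and Zhang [14] did so for several bubbles. The aim of this paper is to decide, for (1.1), whether given points, rates, phases and residual are realized by a solution.

### 1.2. Existing results

Equation (1.1) is locally well posed in $H^{1/2}$, higher regularity persists, and a solution continues as long as its $H^{1/2}$ norm stays bounded [9, Appendix D]. The mass $\|u\|_2^2$, the energy and the momentum are conserved, where
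$$E(u)=\tfrac12\|D^{1/2}u\|_2^2-\tfrac14\|u\|_4^4,\qquad P(u)=\operatorname{Im}\int u_x\bar u .$$
Since $\|f\|_q\lesssim\sqrt q\,\|f\|_{H^{1/2}}$, two solutions bounded in $H^{1/2}$ satisfy $|\frac d{dt}\|u-\tilde u\|_2^2|\le Cq\|u-\tilde u\|_2^{2-2/q}$ for all $q\geq2$. Yudovich's argument then gives uniqueness of distributional solutions in $L^\infty_tH^{1/2}$ and, with energy conservation, continuous dependence on the data in $H^{1/2}$.

Let $Q$ be the positive even ground state, $DQ+Q=Q^3$ [4]. One has $E(Q)=0$ and
$$E(f)\ge\tfrac12\|D^{1/2}f\|_2^2\big(1-\|f\|_2^2/\|Q\|_2^2\big).\tag{1.2}$$

Krieger, Lenzmann and Raphaël [9] constructed minimal mass blow-up solutions, with scale comparable to $t^2$. Cao, Su and Zhang [2] treated $K$ bubbles with a common rate and no residual, and remarked that small variations of the rates can be allowed. Kim, Kwon and Park [7] constructed one-bubble solutions with a small residual vanishing to high order at the singularity, and proved their instability. Blow-up with negative energy is studied in [8, 12].

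Interactions that modify the modulation laws appear in [10] for NLS and in [5] for two half-wave solitons. They also appear in Zhao's two-bubble construction [15] for dispersion $D^s$, $1<s<2$.

### 1.3. Main result

Fix distinct points $x_1,\dots,x_K$, rates $\omega_k>0$ and phases $\theta_k\in\mathbb R$. For $t<0$ set
$$B_k(t,x)=\frac1{\sqrt{\omega_kt^2}}\,Q\Big(\frac{x-x_k}{\omega_kt^2}\Big)\exp\Big(\frac i{\omega_k|t|}+i\theta_k\Big).$$
Write $j\sim k$ if $j\ne k$ and $\omega_j=\omega_k$, and define
$$\Gamma_k=\sum_{j\sim k}\frac{\sin(\theta_k-\theta_j)}{(x_k-x_j)^2}.$$
Let $z^*\in H^3(\mathbb R)$ satisfy
$$z^*(x_k)=(Dz^*)(x_k)=0,\qquad 1\le k\le K,\tag{1.3}$$
and let $z$ be the solution of (1.1) with $z(0)=z^*$. The case $z^*=0$ is allowed. The function $S$ below is defined in Appendix B.

**Theorem 1.1.** *The following statements are equivalent.*

(a) *There are $t_0<0$ and a solution $u\in C([t_0,0);H^{1/2})$ of (1.1) such that*
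$$\Big\|u(t)-z^*-\sum_{k=1}^KB_k(t)\Big\|_2\to0\quad\text{as }t\to0^-.$$

(b) *$\Gamma_k=0$ for every $k$.*

*If (b) holds and $\delta\in(0,\frac12)$, the solution can be chosen so that*
$$u=z+\sum_{k=1}^K\lambda_k^{-1/2}(Q+ib_kS)\Big(\frac{x-\alpha_k}{\lambda_k}\Big)e^{i\gamma_k}+R^\sharp,\qquad\|R^\sharp\|_2\lesssim t^2,\quad\|R^\sharp\|_{H^{1/2}}\lesssim|t|,$$
*with*
$$\lambda_k=\omega_kt^2+O(|t|^{4-\delta}),\qquad b_k=2\omega_k|t|+O(|t|^{3-\delta}),$$
$$\alpha_k=x_k+O(|t|^3),\qquad\gamma_k=\frac1{\omega_k|t|}+\theta_k+O(|t|^{1-\delta}).$$

Condition (b) is void if the rates are pairwise distinct, and it always holds if the phases are equal. This gives the following consequence.

**Corollary 1.2 (Mass quantization).** *For any distinct $x_k$, any $\omega_k>0$ and any $z^*\in H^3$ satisfying (1.3), there is a solution with bubbles of scale $\omega_kt^2(1+o(1))$ at $x_k$ such that $\|D^{1/2}u(t)\|_2\approx|t|^{-1}$ and*
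$$|u(t)|^2\rightharpoonup\|Q\|_2^2\sum_k\delta_{x_k}+|z^*|^2,\qquad\|u\|_2^2=K\|Q\|_2^2+\|z^*\|_2^2 .$$

**Remark 1.3.** Theorem 1.1 of [2] is stated for equal rates, $z^*=0$ and arbitrary phases, and its conclusion implies (a). It therefore fails as stated when $K=2$ and $\theta_1-\theta_2\notin\pi\mathbb Z$.

The discrepancy arises in the proof of [2, Lemma 4.1], where the term $I_{2,1}$ is estimated by $O(|t|^3)$. The linear part of $DQ=-Q+Q^3$ does cancel there. The cubic part, however, contributes a nonzero multiple of $t^2\sin(\theta_1-\theta_k)$; see Lemma 4.1 below. Our proof does not use the estimates of [2].

**Remark 1.4.** Compared with the existence part of [7], Theorem 1.1 allows several bubbles, removes the smallness of $z^*$, and replaces high-order degeneracy by (1.3). We do not prescribe the momentum, and we make no claim about uniqueness, instability or the necessity of (1.3).

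The proof has two main ingredients.

**(i) Exchange of mass.** The mass flux from bubble $j$ to bubble $k$ has size $t^2$ and is proportional to $\sin(\gamma_k-\gamma_j)$. For different rates it oscillates and is harmless. For equal rates it creates a mass defect of order $|t|^3$, which causes a logarithmic drift of the phases unless (b) holds. Under (b), the reduced dynamics may have directions that grow backwards in time. We control them by topological shooting, as in [3].

**(ii) A bounded virial functional.** We use the modulation framework of [9], localization as in [2], and the virial correction of Raphaël and Szeftel [13], adapted to (1.1) in [9]. We truncate the dilation generator in both space and frequency; regularized virial estimates are used for other equations, for example in [6]. All error terms are then controlled by the $L^2$ norm of the remainder. This makes a first-order profile sufficient, and lets us treat every solution satisfying (a).

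**Organization.** Section 2 sets up the decomposition, and Section 3 states the bootstrap estimates. Sections 4–6 prove them. Section 7 proves existence and Section 8 proves the necessity of (b). The appendices contain the commutator and coercivity estimates.

**Notation.** We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, $N(u)=|u|^2u$, $\Lambda=\frac12+y\partial_y$ and $\kappa_k=\sqrt{\omega_k}$. A dot denotes $d/dt$. The objects $L,L_\pm,V,S,G,\rho,e_1,\Lambda_A,\mathcal H$ are defined in Appendix B. We freely use
$$\|f\|_q^q\lesssim\|f\|_2^2\|D^{1/2}f\|_2^{q-2},\qquad q=3,4,6.$$
The "data" are $x_k,\omega_k,\theta_k,z^*$.

## 2. Geometrical decomposition and modulation equations

### 2.1. The residual and the localization functions

Near $t=0$ we have $z\in C(H^3)\cap C^1(H^2)\cap C^2(H^1)$, and (1.3) gives $z(0,x_k)=\partial_tz(0,x_k)=0$. Choose $g_k\in C_c^\infty$ with $g_k(x_j)=\delta_{jk}$, and set
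$$\zeta=z-\sum_kz(t,x_k)g_k,\qquad r=i\partial_t\zeta-D\zeta+N(\zeta).$$
Then $\zeta(t,x_k)=0$ and
$$\|\zeta\|_{H^3}+\|\partial_t\zeta\|_{H^2}+\|\partial_tr\|_{H^1}\lesssim1,\qquad\|\zeta-z\|_{H^3}\lesssim t^2,\qquad\|r\|_{H^2}\lesssim|t|.\tag{2.1}$$
If $u$ solves (1.1), then $w=u-\zeta$ satisfies
$$i\partial_tw=Dw-N(w)-\mathcal G-r,\qquad\mathcal G=2|w|^2\zeta+w^2\bar\zeta+2|\zeta|^2w+\zeta^2\bar w.$$

Fix $d>0$ such that the intervals $[x_k-2d,x_k+2d]$ are disjoint. Put $J_k=(x_k-d,x_k+d)$ and $J=\bigcup J_k$. Choose real smooth functions $\Phi_k$ with $\sum\Phi_k^2=1$, $\Phi_k'\in C_c^\infty$, and $\Phi_k=1$ on $[x_k-2d,x_k+2d]$. Then $v_k=\Phi_kw$ solves
$$i\partial_tv_k=Dv_k-N(v_k)+F_k,\qquad F_k=[\Phi_k,D]w+(\Phi_k^3-\Phi_k)N(w)-\Phi_k(\mathcal G+r).\tag{2.2}$$

### 2.2. Geometrical decomposition

**Lemma 2.1.** *Let $v$ be within $L^2$ distance $s\ll1$ of $\lambda_0^{-1/2}Q(\frac{x-\alpha_0}{\lambda_0})e^{i\gamma_0}$. There are locally unique parameters such that*
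$$v=\lambda^{-1/2}(Q+ibS+\varepsilon)\Big(\frac{x-\alpha}\lambda\Big)e^{i\gamma},\qquad\langle\varepsilon,S\rangle=\langle\varepsilon,G\rangle=\langle\varepsilon,i\Lambda Q\rangle=\langle\varepsilon,i\rho\rangle=0.\tag{2.3}$$
*They satisfy $|\lambda/\lambda_0-1|+|\alpha-\alpha_0|/\lambda_0+|\gamma-\gamma_0|+|b|+\|\varepsilon\|_2\lesssim s$. After rescaling, they are $C^1$ functions of $v\in L^2$. They are $C^1$ in time along any curve in $C(H^{1/2})\cap C^1(H^{-1/2})$.*

*Proof.* At $v=Q$, the derivatives of $\varepsilon$ in $(\lambda,\alpha,b,\gamma)$ are $\Lambda Q$, $Q'$, $-iS$, $-iQ$. By (B.1), their pairings with $S,G,i\Lambda Q,i\rho$ form an invertible triangular matrix. Move the symmetries onto the test functions and apply the implicit function theorem. ∎

We apply this lemma to each $v_k$. Write $f^{[k]}=\lambda_k^{-1/2}f(\frac{x-\alpha_k}{\lambda_k})e^{i\gamma_k}$ and $U_k=(Q+ib_kS)^{[k]}$. Since $w=\sum\Phi_kv_k$,
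$$w=\sum_kU_k+R,\qquad R=\sum_k\Phi_k\varepsilon_k^{[k]}+\sum_k(\Phi_k-1)U_k .$$
Set $a_k=\lambda_k^{1/2}$, $\eta_k=ib_kS+\varepsilon_k$, and
$$m_k=\|v_k\|_2^2-\|Q\|_2^2=2\langle\varepsilon_k,Q\rangle+\|\eta_k\|_2^2,\tag{2.4}$$
$$\mu=t^2+\sum_k\|\varepsilon_k\|_2,\qquad X=|t|+\sum_k\big(|b_k|+\|\varepsilon_k\|_{H^{1/2}}\big).$$

We always work in the range
$$\big|a_k-\kappa_k|t|\big|\le c_0|t|,\qquad|\alpha_k-x_k|\le t^2,\qquad|b_k|+\|\varepsilon_k\|_2\le c_0.\tag{H$_0$}$$
Here $c_0$ is so small that Lemma 2.1 applies and $|a_j^{-2}-a_k^{-2}|\gtrsim t^{-2}$ whenever $\omega_j\ne\omega_k$. In this range,
$$|U_k|\lesssim\varpi_k:=\frac{|t|^3}{(t^2+|x-x_k|)^2},\qquad\|U_k\|_{H^1(J_k^c)}\lesssim|t|^3,\qquad\|R\|_2\lesssim\mu,\qquad\|R\|_{H^{1/2}}\lesssim\frac X{|t|}.$$
Let $\varpi=\sum\varpi_k$. We have $\varpi_j\varpi_l\lesssim|t|^3\varpi$ for $j\ne l$, and $|\zeta|\lesssim\min(1,|x-x_k|)$ for each $k$. Direct integration gives
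$$\begin{gathered}\|\varpi\|_1+\|\varpi\zeta\|_\infty+\|\varpi^2\zeta\|_2+\|\varpi^3\zeta\|_1\lesssim|t|,\qquad\|\varpi_k\|_{L^1\cap L^2(J_k^c)}\lesssim|t|^3,\\ \|\varpi\zeta\|_2+\int\varpi_k\min(1,|x-x_k|)\,dx\lesssim t^2.\end{gathered}\tag{2.5}$$

**Lemma 2.2.** *Let $\Theta$ be $\Phi_k$ or $\Phi_k^2$. Suppose $f=f_0+f_1$ and $g=g_0+g_1$, with $|f_0|+|g_0|\lesssim\varpi$ and $\|f_1\|_2+\|g_1\|_2\lesssim\mu$. Then $\|[\Theta,D]f\|_2\lesssim|t|+\mu$, and*
$$\langle[\Theta,D]f,g\rangle=\operatorname{Re}\iint_{J\times J}\frac{\Theta(y)-\Theta(x)}{\pi(x-y)^2}f_0(y)\overline{g_0(x)}\,dy\,dx+O(|t|\mu+\mu^2).$$
*In particular, $|\langle[\Theta,D]f,g\rangle|\lesssim t^2+\mu^2$.*

*Proof.* The operator $[\Theta,D]$ is skew-adjoint and bounded on $L^2$ by Lemma A.1, and it has the displayed kernel. For $y\in J$ this kernel vanishes when $|x-y|<d$, and is $O((1+|x-y|)^{-2})$. Thus $\|[\Theta,D](f_01_J)\|_2\lesssim\|\varpi\|_1\lesssim|t|$, and the same holds for $g_0$. The remaining parts of $f$ and $g$ are $O(\mu)$ in $L^2$. ∎

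### 2.3. Modulation equations

Let $I=[t_1,T]$ with $T<0$, or $I=[t_1,0)$. We say that **(H)** holds on $I$ if (H$_0$) holds there, if
$$X\le C_0|t|,\qquad|m_k|\le C_0t^2,\qquad|P(\Phi_ku)|\le C_0\qquad\text{on }I,$$
and if, in the first case, $|\alpha_k(T)-x_k|\le|T|^3$.

Under (H), implicit constants depend only on the data and $C_0$, and $|t_1|$ is taken small depending on these. Note that then $t^2\le\mu\lesssim|t|$ and $\|R\|_{H^{1/2}}\lesssim1$.

Assume (H). By (2.5) and the bounds $\|R\|_4^2+\|R\|_6^3\lesssim\mu$, expanding (2.2) gives
$$F_k=[\Phi_k,D]w-\Phi_kr-2|U_k|^2\zeta-U_k^2\bar\zeta+O_{L^2}(\mu),\qquad\text{hence}\quad\|F_k\|_2\lesssim|t|.\tag{2.6}$$

When only one bubble is involved we drop the index $k$, and subscripts $1,2$ denote real and imaginary parts. Put $\ell=\dot\lambda+b$, $\nu=\lambda\dot\gamma-1$ and $\beta=\lambda\dot b$. Define $\mathcal F$ by $\mathcal F^{[k]}=\lambda F_k$, so that $\|\mathcal F\|_2\lesssim|t|^3$. Since $L_-S=\Lambda Q$, equation (2.2) becomes
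$$\begin{aligned}\lambda\partial_t\varepsilon+iL\varepsilon={}&\ell\Lambda Q+\dot\alpha Q'-i\nu Q-i\beta S\\&+\dot\lambda\Lambda\eta+\dot\alpha\,\partial_y\eta-i\nu\eta+iN_2(\eta)+iN(\eta)-i\mathcal F,\end{aligned}\tag{2.7}$$
where $N_2(\eta)=Q(3\eta_1^2+\eta_2^2)+2iQ\eta_1\eta_2$. In pairings, $\Lambda$ is moved onto the test function.

**Proposition 2.3.** *Under (H),*
$$|\langle\varepsilon,Q\rangle|+|\dot\alpha|+|\nu|+|\beta|\lesssim t^2,\qquad|\ell|\lesssim|t|\mu,\qquad|\alpha_k-x_k|\lesssim|t|^3,$$
$$\lambda\frac d{dt}\langle\varepsilon,\Lambda S\rangle=\langle\varepsilon,iL_-\Lambda S\rangle+O(|t|\mu).\tag{2.8}$$

*Proof.* By (2.4), $\langle\varepsilon,Q\rangle=O(t^2)$. Since $\zeta$ is bounded in $H^1$, we have $P(v_k)=P(\Phi_ku)+O(1)=O(1)$. Moreover, by parity,
$$\lambda P(v_k)=-2\langle\varepsilon,iQ'\rangle+O(\|\eta\|_{H^{1/2}}^2).\tag{2.9}$$
Hence $\langle\varepsilon,iQ'\rangle=O(t^2)$.

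Pair (2.7) with $S,G,i\Lambda Q,i\rho$. By (2.3), the left sides are $0$, $\langle\varepsilon,iQ'\rangle$, $-\langle\varepsilon,Q\rangle$ and $0$. Let $\mathrm{Mod}=|\ell|+|\dot\alpha|+|\nu|+|\beta|$. The second line of (2.7) contributes $O(t^2+|t|\,\mathrm{Mod})$. Inverting the matrix of Lemma 2.1 gives $\mathrm{Mod}\lesssim t^2$. Integrating $\dot\alpha$ from the right endpoint of $I$ gives the bound on $\alpha_k-x_k$.

Now let $\varphi\in\{S,\Lambda S\}$, a real even function. Since $\eta_1=\varepsilon_1$, both $\dot\lambda\langle\Lambda\eta,\varphi\rangle$ and $\langle iN_2(\eta),\varphi\rangle$ are $O(|t|\mu)$. The other terms in the second line of (2.7) contribute $O(|t|^3)$. Thus
$$\lambda\frac d{dt}\langle\varepsilon,\varphi\rangle=\langle\varepsilon,iL_-\varphi\rangle+\ell\langle\Lambda Q,\varphi\rangle+O(|t|\mu).$$
The choice $\varphi=S$ gives the bound on $\ell$. The choice $\varphi=\Lambda S$ then gives (2.8). ∎

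**Lemma 2.4.** *Assume (H). If $Z$ is even about $\alpha_k$ and $|Z|\lesssim\varpi_k^3$, then*
$$\int Z\zeta=\partial_x\zeta(t,x_k)(\alpha_k-x_k)\int Z+O(|t|^3)=O(t^2).\tag{2.10}$$
*Moreover,*
$$\int\Big|N(w)-\sum_jN(U_j)\Big||\zeta|\lesssim|t|\mu,\qquad|\langle\mathcal F,\Lambda Q\rangle|\lesssim t^2\mu.\tag{2.11}$$

*Proof.* For (2.10), write $\zeta=\partial_x\zeta(t,x_k)(x-x_k)+O(|x-x_k|^2)$. Then use $\int Z\,(x-\alpha_k)=0$, $\int\varpi_k^3\lesssim|t|^{-1}$ and $\int\varpi_k^3|x-x_k|^2\lesssim|t|^3$.

The first bound in (2.11) follows from (2.5) and
$$\Big|N(w)-\sum_jN(U_j)\Big|\lesssim|t|^3\varpi^2+\varpi^2|R|+|R|^3.$$
For the second, pair (2.6) with $(\Lambda Q)^{[k]}$, which is even about $\alpha_k$ and $O(\varpi_k)$. The commutator contributes $O(t^2)$ by Lemma 2.2. The term $r$ contributes $O(\|r\|_\infty\|\varpi\|_1)=O(t^2)$. The next two terms contribute $O(t^2)$ by (2.10). The total is $O(\mu)$, and we multiply it by $\lambda$. ∎

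## 3. Bootstrap estimates

The following estimates hold for all phases. Condition (b) is not needed until Section 7.

**Theorem 3.1.** *Given $C_1$, there are $t_0<0$ and $C_0$ with the following property. Let $T\in(t_0,0)$, and let $u$ be a solution whose decomposition at time $T$ satisfies*
$$\big|a_k-\kappa_k|T|\big|+\big|b_k-2\omega_k|T|\big|+\|\varepsilon_k\|_{H^{1/2}}\le C_1T^2,\quad|m_k|\le C_1|T|^3,\quad|\alpha_k-x_k|\le|T|^3.\tag{3.1}$$
*Then $u$ exists and satisfies (H) on $[t_0,T]$. On this interval, uniformly in $T$,*
$$\big|a_k-\kappa_k|t|\big|+\big|b_k-2\omega_k|t|\big|+\|\varepsilon_k\|_{H^{1/2}}\lesssim t^2,\qquad|m_k|+|\alpha_k-x_k|\lesssim|t|^3.\tag{3.2}$$

The proof is given in Section 6, using the estimates of the next two sections.

## 4. Localized mass and momentum

The equation for $w$ gives the exact identity
$$\dot m_k=\langle[\Phi_k^2,D]w,iw\rangle-2\langle i\Phi_k^2w,r\rangle-2\operatorname{Im}\int\Phi_k^2\big(\overline{N(w)}\,\zeta+\bar w^2\zeta^2\big).\tag{4.1}$$
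Set $c_*=\frac2\pi(\int Q)^2>0$.

**Lemma 4.1 (Exchange of mass).** *Under (H), there is a $C^1$ function $\tilde m_k=m_k+O(t^4)$, depending continuously on $(t,u(t))$, such that*
$$\frac{d\tilde m_k}{dt}=c_*\sum_{j\sim k}\frac{a_ja_k\sin(\gamma_k-\gamma_j)}{(x_k-x_j)^2}+O(|t|\mu).\tag{4.2}$$

*Proof.* Apply Lemma 2.2 to the first term of (4.1). On $J_l\times J_j$ the kernel is $(\delta_{jk}-\delta_{lk})/(\pi(x-y)^2)$, which vanishes if $j=l$. By (2.5), replacing $x-y$ by $x_l-x_j$ costs $O(|t|^3)$. Also
$$\int_{J_j}\sum_nU_n=a_je^{i\gamma_j}\int Q+O(t^2).$$
The first term of (4.1) is therefore
$$c_*\sum_{j\ne k}\frac{a_ja_k\sin(\gamma_k-\gamma_j)}{(x_k-x_j)^2}+O(|t|\mu).$$
By (2.1) and (2.5), the second term is
$$-2\operatorname{Re}\big(ia_ke^{i\gamma_k}\,\overline{r(t,x_k)}\big)\int Q+O(|t|\mu).$$
By Lemma 2.4 and $\|w\zeta\|_2\lesssim\mu$, the third term is
$$-2\operatorname{Im}\big(\partial_x\zeta(t,x_k)(\alpha_k-x_k)a_k^{-1}e^{-i\gamma_k}\big)\int Q^3+O(|t|\mu).$$

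Apart from the sum over $j\sim k$, every explicit term above has the form $\operatorname{Re}(ge^{i\phi})$. Here $\phi=\pm\gamma_k$, or $\phi=\gamma_k-\gamma_j$ with $\omega_j\ne\omega_k$. By (2.1) and Proposition 2.3, we have $|g|\lesssim t^2$, $|\dot g|\lesssim|t|$ and $\dot\phi=\Omega+O(1)$. The function $\Omega$ is $\pm a_k^{-2}$ or $a_k^{-2}-a_j^{-2}$, so $|\Omega|\approx t^{-2}$ and $|\dot\Omega|\lesssim|t|^{-3}$. Thus
$$ge^{i\phi}=\frac d{dt}\Big(\frac{ge^{i\phi}}{i\Omega}\Big)+O(|t|^3),\qquad|g/\Omega|\lesssim t^4.$$
Subtracting the real parts of these primitives from $m_k$ defines $\tilde m_k$. ∎

**Lemma 4.2.** *If (H$_0$) holds and $X\lesssim|t|$, then $|\frac d{dt}P(\Phi_ku)|\lesssim1$.*

*Proof.* Let $\Psi=\Phi_k^2$ and $\mathcal K=\frac12(\Psi\partial_x+\partial_x\Psi)$, so that $P(\Phi_ku)=\langle-i\mathcal Ku,u\rangle$. For smooth solutions, Lemma A.1(iii) gives
$$\frac d{dt}P(\Phi_ku)=\langle[D,\mathcal K]u,u\rangle-\frac12\int\Psi'|u|^4=\int\Psi'\Big(|D^{1/2}u|^2-\frac12|u|^4\Big)+O(\|u\|_2^2).$$
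The integrated form extends to $H^{1/2}$ solutions by continuous dependence.

Take $\chi\in C_c^\infty(J^c)$ equal to $1$ on $\operatorname{supp}\Psi'$. Then $\chi u=\chi(\zeta+\sum U_j+R)$ is bounded in $H^{1/2}$. Since $[D^{1/2},\chi]$ is bounded on $L^2$, the right side is $O(1)$. ∎

## 5. Generalized energy: monotonicity and coercivity

### 5.1. The virial correction

**Proposition 5.1.** *Under (H), there is a $C^1$ function $p_k=b_k/a_k+O(\mu)$, depending continuously on $u(t)$, such that*
$$\dot a_k=-\tfrac12p_k+O(\mu),\qquad\dot\gamma_k=a_k^{-2}+O(1),\tag{5.1}$$
$$2e_1a_k^3\dot p_k=m_k-\mathcal H(\varepsilon_k)+O(t^2\mu).\tag{5.2}$$
*Moreover,*
$$c\|\varepsilon_k\|_2^2-Ct^4\le\mathcal H(\varepsilon_k)\le C\|\varepsilon_k\|_2^2.\tag{5.3}$$

*Proof.* Estimate (5.3) follows from Lemma B.1, (2.3) and $\langle\varepsilon,Q\rangle=O(t^2)$.

*Step 1: the equation for $b$.* Pair (2.7) with $i\Lambda Q$. The terms $\dot\alpha\langle\partial_y\eta,i\Lambda Q\rangle$ and $\nu\langle\eta,\Lambda Q\rangle$ are $O(t^2\mu)$, because $ibS$ contributes to neither. Also
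$$|\langle N(\eta),\Lambda Q\rangle|\lesssim\|\eta\|_4^2\|\varepsilon_1\|_2\lesssim t^2\mu.$$
Using (2.4), (2.11) and $\dot\lambda=-b+O(|t|\mu)$, we get
$$e_1\beta=\frac m2-\frac12\|\eta\|_2^2+b\int\eta_2\Lambda^2Q+\int Q\Lambda Q\,(3\eta_1^2+\eta_2^2)+O(t^2\mu).$$
Insert $\eta_1=\varepsilon_1$ and $\eta_2=bS+\varepsilon_2$. By (B.2), the coefficient of $b^2$ is $-e_1/2$. The term linear in $\varepsilon$ is
$$b\langle\varepsilon,i(L_-\Lambda S-\Lambda Q)\rangle=b\langle\varepsilon,iL_-\Lambda S\rangle.$$
By (2.8), this equals $\lambda\frac d{dt}(b\langle\varepsilon,\Lambda S\rangle)+O(t^2\mu)$. Since $2Q\Lambda Q=Q^2+y(Q^2)'$, we obtain
$$2e_1\Big(\beta+\frac{b^2}2\Big)-2\lambda\frac d{dt}\big(b\langle\varepsilon,\Lambda S\rangle\big)=m-\|\varepsilon\|_2^2+\langle(V+yV')\varepsilon,\varepsilon\rangle+O(t^2\mu).\tag{5.4}$$

*Step 2: the virial term.* Let $\mathcal J=\langle i\Lambda_A\varepsilon,\varepsilon\rangle$, so that $|\mathcal J|\lesssim\mu^2$. We claim that
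$$\lambda\dot{\mathcal J}=-\langle[D,\Lambda_A]\varepsilon,\varepsilon\rangle+\langle[V,\Lambda_A]\varepsilon,\varepsilon\rangle+O(t^2\mu).\tag{5.5}$$
The two main terms come from $-iL\varepsilon$ in (2.7). The terms $\dot\lambda\Lambda\varepsilon$ and $\dot\alpha\,\partial_y\varepsilon$ give
$$\dot\lambda\langle i[\Lambda_A,\Lambda]\varepsilon,\varepsilon\rangle+\dot\alpha\langle i[\Lambda_A,\partial_y]\varepsilon,\varepsilon\rangle=O(|t|\mu^2)=O(t^2\mu).$$
All other terms on the right of (2.7) are $O(t^2)$ in $L^2$, and $\|\Lambda_A\varepsilon\|_2\lesssim\mu$. This proves (5.5).

To justify the differentiation, work in the variable $x$. There $\varepsilon^{[k]}\in C(H^{1/2})\cap C^1(H^{-1/2})$, the conjugated operator is bounded on $H^{1/2}$, and its time derivative is given by the two bounded commutators above.

*Step 3: conclusion.* Set
$$\tilde b=b+e_1^{-1}\big(\tfrac12\mathcal J-b\langle\varepsilon,\Lambda S\rangle\big)=b+O(|t|\mu),\qquad p=\tilde b/a .$$
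Adding (5.4) and (5.5) gives
$$2e_1\Big(\lambda\frac{d\tilde b}{dt}+\frac{b^2}2\Big)=m-\mathcal H(\varepsilon)+O(t^2\mu).$$
Since $a^3\dot p=\lambda\frac{d\tilde b}{dt}-\frac12\tilde b\dot\lambda$, this is (5.2). Proposition 2.3 gives (5.1). ∎

### 5.2. The energy

We first record two expansions that need only (H$_0$). We have
$$\sum_k\|D^{1/2}v_k\|_2^2=\|D^{1/2}w\|_2^2+\sum_k\langle[D,\Phi_k]w,\Phi_kw\rangle,$$
and $1-\sum\Phi_k^4$ vanishes on $J$. Lemma 2.2 and (2.5) therefore give
$$E(u)=E(\zeta)+\sum_kE(v_k)+\langle D\zeta-N(\zeta),w\rangle-\langle N(w),\zeta\rangle+O(t^2+\mu^2+\|R\|_4^4).\tag{5.6}$$
Expanding $E+\frac12\|\cdot\|_2^2$ at $Q$ and using $\langle\varepsilon_k,i\Lambda Q\rangle=0$, we also find
$$2\lambda_kE(v_k)=e_1b_k^2+\langle L\varepsilon_k,\varepsilon_k\rangle-m_k-2\int Q\operatorname{Re}(\varepsilon_k)|\eta_k|^2-\frac12\|\eta_k\|_4^4.\tag{5.7}$$

Define
$$\mathfrak E=\sum_k\Big(e_1p_k^2-\frac{\tilde m_k}{\lambda_k}\Big),\qquad\Delta=\max_k\big|a_k-\kappa_k|t|\big|.$$

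**Proposition 5.2.** *Under (H),*
$$\mathfrak E+\sum_k\frac{\langle L\varepsilon_k,\varepsilon_k\rangle}{\lambda_k}=2\big(E(u)-E(z^*)\big)+O(\mu).\tag{5.8}$$
*If in addition $p_k\geq\kappa_k/4$ for all $k$, then*
$$\dot{\mathfrak E}\le-c\frac{\mu^2}{|t|^3}+C|t|+C\frac\Delta{|t|}.\tag{5.9}$$

*Proof.* By (2.1), $E(\zeta)=E(z^*)+O(t^2)$. For each $k$ we also have
$$|D\zeta-N(\zeta)|=|i\partial_t\zeta-r|\lesssim|t|+\min(1,|x-x_k|),$$
because $\partial_t\zeta(t,x_k)=0$. Thus $\langle D\zeta-N(\zeta),w\rangle=O(\mu)$ by (2.5). Lemma 2.4 gives $\langle N(w),\zeta\rangle=O(\mu)$. The last two terms of (5.7) are $O(t^2\mu)$. This proves (5.8).

When we differentiate $\mathfrak E$ using (5.1) and (5.2), the terms $p_km_k/a_k^3$ cancel. What remains is
$$\dot{\mathfrak E}=-\sum_k\frac{p_k\mathcal H(\varepsilon_k)}{a_k^3}-\sum_k\frac1{\lambda_k}\frac{d\tilde m_k}{dt}+O\Big(\frac\mu{|t|}\Big).$$
The flux in (4.2) is antisymmetric in $(j,k)$, and $a_j/a_k-a_k/a_j=O(\Delta/|t|)$ for $j\sim k$. Hence the second sum is $O((\Delta+\mu)/|t|)$. Now (5.3) and Young's inequality give (5.9). ∎

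## 6. Proof of the bootstrap estimates

By (3.1) and (2.9), $P(\Phi_ku(T))=O(1)$. Choose $C_0>2+2\sum\omega_k$, depending on the data and $C_1$, so that $|P(\Phi_ku(T))|\le C_0/2$. For $|t_0|$ small, the time-dependent inequalities in (H) are strict at $T$.

Consider the maximal interval in $[t_0,T]$, ending at $T$, on which $u$ exists, (H) holds, and $|b_k-2\omega_k|t||\le\omega_k|t|$. There $p_k\ge\kappa_k/4$, and $p_k(T)=2\kappa_k+O(|T|)$. By (4.2), $d\tilde m_k/dt=O(t^2)$, so $|m_k|\lesssim|t|^3$.

Set $\mathcal N(t)=\int_t^T\mu^2|s|^{-3}ds$. Integrate (5.9) over $[t,T]$, and use (5.8) at both endpoints. This gives
$$\sum_k\frac{\langle L\varepsilon_k,\varepsilon_k\rangle}{\lambda_k}+c\,\mathcal N(t)\le C\Big(\mu(t)+\int_t^T\frac{\Delta(s)}{|s|}ds\Big).$$
By (B.3), $\langle L\varepsilon_k,\varepsilon_k\rangle\ge c\|\varepsilon_k\|_{H^{1/2}}^2-Ct^4$. Absorbing $\mu$ by Young's inequality, we obtain
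$$t^{-2}\sum_k\|\varepsilon_k\|_{H^{1/2}}^2+\mathcal N(t)\lesssim t^2+\int_t^T\frac{\Delta(s)}{|s|}ds.\tag{6.1}$$

We use (6.1) twice. First, $\Delta\lesssim|t|$ gives $\mathcal N\lesssim|t|$. Then (5.2) and (5.3) give $p_k=2\kappa_k+O(|t|)$, and (5.1) improves the bound on $\Delta$ to $\Delta\lesssim t^2$. A second use of (6.1) now gives $\|\varepsilon_k\|_{H^{1/2}}\lesssim t^2$.

Finally, $b_k=a_kp_k+O(|t|\mu)=2\omega_k|t|+O(t^2)$. Together with Proposition 2.3, this proves (3.2). Lemma 4.2 gives $|P(\Phi_ku)|\le C_0/2+C|t|$.

For $|t_0|$ small, independently of $T$, all the assumed inequalities are strictly improved. The $H^{1/2}$ norm of $u$ is bounded on the interval, so the interval is $[t_0,T]$. This proves Theorem 3.1. ∎

## 7. Existence of multi-bubble solutions

Assume (b).

### 7.1. The reduced system

Put $\tau=-\log|t|$. Define $Y=(\phi_k,\mathsf a_k,\mathsf p_k,\mathsf m_k)_k\in\mathbb R^{4K}$ by
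$$\gamma_k=\frac1{\omega_k|t|}+\theta_k+\phi_k,\quad a_k=\kappa_k|t|+t^2\mathsf a_k,\quad p_k=2\kappa_k+|t|\mathsf p_k,\quad\tilde m_k=|t|^3\mathsf m_k.$$
For the solutions of Theorem 3.1, the variables $\mathsf a_k,\mathsf p_k,\mathsf m_k$ are bounded and $\mu\lesssim t^2$. Equations (4.2), (5.1) and (5.2) then read, up to errors $O(e^{-\tau})$,
$$\partial_\tau\phi_k=-\frac{2\mathsf a_k}{\kappa_k^3},\qquad\partial_\tau\mathsf a_k=2\mathsf a_k-\frac{\mathsf p_k}2,\qquad\partial_\tau\mathsf p_k=\mathsf p_k+\frac{\mathsf m_k}{2e_1\kappa_k^3},$$
$$\partial_\tau\mathsf m_k=3\mathsf m_k+c_*\omega_k\sum_{j\sim k}\frac{\sin(\theta_k-\theta_j+\phi_k-\phi_j)}{(x_k-x_j)^2}.$$
Condition (b) says exactly that $Y=0$ is an equilibrium. Hence, for a constant matrix $\mathcal A$,
$$\partial_\tau Y=\mathcal AY+O(|Y|^2+e^{-\tau}).\tag{7.1}$$

### 7.2. Final data

Given $T$ and $Y^0$ with $|Y^0|\le1$, define $\gamma_k^0,a_k^0,p_k^0,m_k^0$ by the formulas above at $t=T$. Set $\lambda_k^0=(a_k^0)^2$ and $b_k^0=a_k^0p_k^0$. Let $n_k=O(T^2)$ solve
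$$(1+n_k)^2\|Q\|_2^2+(b_k^0)^2\|S\|_2^2=\|Q\|_2^2+m_k^0.$$
We take
$$u(T)=\zeta(T)+\sum_k(\lambda_k^0)^{-1/2}\big((1+n_k)Q+ib_k^0S\big)\Big(\frac{x-x_k}{\lambda_k^0}\Big)e^{i\gamma_k^0}.$$

The function $n_kQ$ satisfies the orthogonality conditions (2.3), and $v_k(T)$ differs from the $k$-th summand by $O(|T|^3)$ in $H^1$. By Lemma 2.1, the true parameters differ from the prescribed ones by $O(|T|^3)$ after rescaling. Also $m_k(T)=m_k^0+O(T^4)$ by (2.5). Thus (3.1) holds with $C_1$ depending only on the data, and
$$Y(T)=Y^0+O(|T|).\tag{7.2}$$

### 7.3. Shooting

Choose $\sigma\in(1-\delta,1)$ such that $\mathcal A+\sigma$ has no eigenvalue on the imaginary axis. Split $\mathbb R^{4K}=E_+\oplus E_-$ into invariant subspaces, with Euclidean norms such that
$$\pm\big((\mathcal A+\sigma)Z_\pm,Z_\pm\big)\ge c|Z_\pm|^2.$$
By (7.1), $Z=e^{\sigma\tau}Y$ satisfies
$$\partial_\tau Z=(\mathcal A+\sigma)Z+O\big(e^{-\sigma\tau}|Z|^2+e^{-(1-\sigma)\tau}\big).$$
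Decrease $|t_0|$, independently of $T$, so that in the region $|Z_+|\le1$, $|Z_-|\le3$ we have
$$\partial_\tau|Z_+|^2>0\ \text{ if }|Z_+|=1,\qquad\partial_\tau|Z_-|^2<0\ \text{ if }|Z_-|\ge1.\tag{7.3}$$

Let $\tau_0$ and $\tau_T$ correspond to $t_0$ and $T$. For $\xi\in E_-$ with $|\xi|\le2$, take $Y^0=|T|^\sigma\xi$. By (7.2), $Z(\tau_T)=\xi+O(|T|^{1-\sigma})$. By (7.3), as $\tau$ decreases, $|Z_+|$ stays below $1$ as long as $|Z_-|\le3$.

We claim that, for $|T|$ small, some $\xi$ gives $|Z_-|<1$ on $[\tau_0,\tau_T]$. This is clear if $E_-=\{0\}$. Otherwise, suppose the claim fails, and let $\tau^*(\xi)$ be the largest $\tau\in[\tau_0,\tau_T]$ with $|Z_-(\tau)|\ge1$. Continuous dependence and the transversality in (7.3) show that $\tau^*$ is continuous. Hence
$$\xi\mapsto Z_-(\tau^*)/|Z_-(\tau^*)|$$
maps the ball $\{|\xi|\le2\}$ continuously into the unit sphere. On the boundary of the ball we have $\tau^*=\tau_T$, so there the map is homotopic to $\xi/2$. This contradicts Brouwer's theorem, and proves the claim.

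For this choice of $\xi$, we have $|Y|\lesssim|t|^\sigma$ on $[t_0,T]$, uniformly in $T$. With (3.2), this gives the parameter estimates of Theorem 1.1, together with $\|R\|_2\lesssim t^2$ and $\|R\|_{H^{1/2}}\lesssim|t|$.

### 7.4. Passage to the limit

Take $T_n\to0^-$, and let $u_n$ be the corresponding solutions. On compact subintervals of $[t_0,0)$, the $u_n$ are bounded in $H^{1/2}$ and $\partial_tu_n$ is bounded in $H^{-1/2}$. Their parameters are equi-Lipschitz there by Proposition 2.3.

Along a subsequence, the parameters converge locally uniformly, and $u_n(t)\rightharpoonup u(t)$ in $H^{1/2}$ for every $t$. By local compactness in space, $u$ solves (1.1) in the sense of distributions. By the Cauchy theory of Section 1.2, $u\in C([t_0,0);H^{1/2})$.

The remainder estimates pass to the weak limit. Setting $R^\sharp=R+\zeta-z$ and using (2.1), we obtain the description in Theorem 1.1. It implies
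$$\Big\|u-z^*-\sum_kB_k\Big\|_2\lesssim|t|^{1-\delta},$$
which proves (a). Corollary 1.2 follows by taking all $\theta_k=0$. ∎

## 8. Necessity of the phase condition

Assume (a). Then $v_k-B_k\to0$ in $L^2$. Lemma 2.1 gives a decomposition near $t=0$ with
$$\frac{a_k}{|t|}\to\kappa_k,\qquad\frac{\alpha_k-x_k}{t^2}\to0,\qquad|b_k|+\mu+|m_k|\to0,\qquad\gamma_k-\frac1{\omega_k|t|}\to\theta_k.\tag{8.1}$$
In particular, (H$_0$) holds. Steps 1–3 upgrade this to (H), and Step 4 derives (b).

**Step 1: the energy bound.** Set $\mathfrak m=t^2+\sum|m_k|$. By (5.6), (2.5) and $X\ge|t|$,
$$\sum_kE(v_k)\lesssim1+\|R\|_3^3+\|R\|_4^4\lesssim1+\mu^2X^2/t^2 .$$
The last two terms of (5.7) are $O(\|\eta_k\|_2X^2)=o(X^2)$. By (2.4), $\langle\varepsilon_k,Q\rangle^2\lesssim m_k^2+o(X^2)$. Hence (B.3) gives
$$2\lambda_kE(v_k)\ge c\big(b_k^2+\|\varepsilon_k\|_{H^{1/2}}^2\big)-C|m_k|-o(X^2).$$
Dividing by $\lambda_k$ and summing, we obtain
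$$\mu^2\lesssim X^2\lesssim\mathfrak m\to0.\tag{8.2}$$
In particular, $\|u\|_{H^{1/2}}\lesssim|t|^{-1}$ and $\|u\|_4^4\lesssim t^{-2}$.

**Step 2: the interaction with the residual.** We claim that
$$\int|w|^3|\zeta|\lesssim|t|+\mu^2|t|^{-7/8}.\tag{8.3}$$
Fix $t$. By the pigeonhole principle, there is $\varrho\in[|t|^{1/4},2|t|^{1/4}]$ such that
$$\int_\Sigma|u(t)|^4\lesssim|t|^{-7/4},\qquad\Sigma=\Big\{x:\ \varrho\le\min_k|x-x_k|\le\varrho+|t|^{1/2}\Big\}.$$
Choose smooth $\chi_0,\dots,\chi_K$ with $\sum\chi_k^2=1$. For $k\ge1$ we require $\chi_k=1$ on $|x-x_k|\le\varrho$ and $\chi_k=0$ on $|x-x_k|\ge\varrho+|t|^{1/2}$. We take fixed transition profiles, rescaled by $|t|^{1/2}$. By Lemma A.1(i), the commutators of $D$ with $\chi_k$ and $\chi_k^2$ have norm $O(|t|^{-1/2})$. Consequently,
$$\sum_{k=0}^K\|D^{1/2}(\chi_kf)\|_2^2=\|D^{1/2}f\|_2^2+O(|t|^{-1/2}\|f\|_2^2),\qquad\sum_{k=0}^KE(\chi_ku(t))\lesssim|t|^{-7/4}.$$

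Let $k\ge1$. We have $|\frac d{ds}\|\chi_ku(s)\|_2^2|\lesssim|t|^{-1/2}$. As $s\to0$, this mass tends to $\|Q\|_2^2+\|\chi_kz^*\|_2^2$. Since $z^*(x_k)=0$, it follows that
$$\|\chi_ku(t)\|_2^2\le\|Q\|_2^2+C|t|^{1/2}.$$
By (1.2), $E(\chi_ku(t))\ge-C|t|^{-3/2}$. Therefore $E(\chi_0u(t))\le C|t|^{-7/4}$.

Next, $\|\chi_0w\|_2\lesssim\mu\to0$ and $\|D^{1/2}(\chi_0\zeta)\|_2^2\lesssim|t|^{-1/2}$. Also $\|\chi_0u\|_4^4\lesssim1+\mu^2\|D^{1/2}(\chi_0w)\|_2^2$, so the quartic part of $E(\chi_0u)$ can be absorbed. This yields
$$\|D^{1/2}(\chi_0w)\|_2\lesssim|t|^{-7/8},\qquad\text{hence}\quad\|\chi_0w\|_3^3\lesssim\mu^2|t|^{-7/8}.$$
Where $\chi_0\neq1$ we have $|\zeta|\lesssim|t|^{1/4}$. That region therefore contributes at most
$$C\|\varpi^3\zeta\|_1+C|t|^{1/4}\|R\|_3^3\lesssim|t|+\mu^2|t|^{-3/4}.$$
This proves (8.3).

**Step 3: (H) holds.** By (4.1), Lemma 2.2, (8.2) and (8.3),
$$|\dot m_k|\lesssim|t|+|t|^{-7/8}\mathfrak m.$$
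Since $m_k\to0$ and $|t|^{-7/8}$ is integrable, Gronwall's lemma from $t=0$ gives $\mathfrak m\lesssim t^2$. Thus $X\lesssim|t|$, and $P(\Phi_ku)$ is bounded by Lemma 4.2. Hence (H) holds on some interval $[t_1,0)$.

**Step 4: the drift of the phase.** Lemma 4.1 now gives $|m_k|\lesssim|t|^3$. By (5.2) and (5.3),
$$\dot p_k\le C-c\|\varepsilon_k\|_2^2/|t|^3 .$$
Since $p_k$ is bounded, it has a limit as $t\to0$, and $\int_{t_1}^0\mu^2|s|^{-3}ds<\infty$. By (5.1) and (8.1), the limit is $2\kappa_k$. The Cauchy–Schwarz inequality gives
$$\int_t^0\frac{\mu(s)}{|s|}\,ds=o(|t|).\tag{8.4}$$
Integrating (4.2) with the help of (8.1) and (8.4), we find
$$m_k(t)=-\tfrac13c_*\omega_k\Gamma_k|t|^3+o(|t|^3).$$

Suppose that (b) fails. By antisymmetry, $\sum_k\Gamma_k=0$, so $\Gamma_k>0$ for some $k$. For this $k$, (5.2) and (5.3) give $\dot p_k\le-c+C\mu/|t|$ near $t=0$. Using (8.4) and then (5.1), we get, with smaller constants $c>0$,
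$$p_k(t)\ge2\kappa_k+c|t|,\qquad a_k(t)\ge\kappa_k|t|+ct^2 .$$
Consequently,
$$\frac d{dt}\Big(\gamma_k-\frac1{\omega_k|t|}\Big)=\frac1{a_k^2}-\frac1{\omega_kt^2}+O(1)\le-\frac c{|t|}.$$
So $\gamma_k-1/(\omega_k|t|)\to-\infty$, which contradicts (8.1). This proves (b) and completes the proof of Theorem 1.1. ∎

## Appendix A. Commutator estimates

**Lemma A.1.** *Let $\varphi$ be real, smooth and bounded, with $\widehat{\varphi'}\in L^1$.*

(i) *If $n$ is Lipschitz, then $\|[n(-i\partial),\varphi]\|_{L^2\to L^2}\le\operatorname{Lip}(n)\|\widehat{\varphi'}\|_1$.*

(ii) *If $\varphi\in C_c^\infty$ and $|n(\xi)-n(\xi')|\le|\xi-\xi'|^{1/2}$, then this commutator is bounded on $L^2$, uniformly in $n$.*

(iii) *Let $h$ be odd, $1$-Lipschitz and nonnegative on $\mathbb R_+$. Let $H$ be the multiplier with symbol $ih$, and set $\mathcal K=\frac12(\varphi H+H\varphi)$. Then*
$$\Big|\langle[D,\mathcal K]f,f\rangle-\int\varphi'\,\big||H|^{1/2}f\big|^2\Big|\le\|\widehat{\varphi''}\|_1\|f\|_2^2 .$$

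*Proof.* The commutator in (i) has Fourier kernel
$$\frac{n(\xi)-n(\xi')}{2\pi i(\xi-\xi')}\,\widehat{\varphi'}(\xi-\xi').$$
Schur's test gives (i) and (ii). In (iii), the difference of the two forms has kernel $\frac1{2\pi}\widehat{\varphi'}(\xi-\xi')$ times
$$\frac{|\xi|-|\xi'|}{\xi-\xi'}\cdot\frac{h(\xi)+h(\xi')}2-|h(\xi)h(\xi')|^{1/2}.$$
If $\xi\xi'>0$, this factor equals $\frac12(|h(\xi)|^{1/2}-|h(\xi')|^{1/2})^2$, which is at most $\frac12|\xi-\xi'|$. If $\xi\xi'<0$, each of its two terms has modulus at most $\frac12(|\xi|+|\xi'|)=\frac12|\xi-\xi'|$. Schur's test applies again. ∎

## Appendix B. Linearized operators around the ground state

For $f=f_1+if_2$, put $Vf=3Q^2f_1+iQ^2f_2$ and
$$Lf=(D+1-V)f=L_+f_1+iL_-f_2.$$
The operator $V'$ is defined like $V$, with $(Q^2)'$ in place of $Q^2$.

We recall the following facts from [4] and [9, Proposition 4.1 and Appendices A, B]. One has $\ker L_+=\mathbb RQ'$, $\ker L_-=\mathbb RQ$, $L_-\ge0$ and $L_+\Lambda Q=-Q$. There are real functions $S,G,\rho\in H^\infty$, with $S,\rho$ even, $G$ odd and $S\perp Q$, such that
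$$L_-S=\Lambda Q,\qquad L_-G=-Q',\qquad L_+\rho=S.$$
For $f\in\{Q,S,G\}$ and $j\le2$, we have $\Lambda^jf\in H^\infty$ and $|\Lambda^jf|\lesssim(1+|y|)^{-2}$. Writing $\rho=(D+1)^{-1}(S+3Q^2\rho)$ shows that $\Lambda\rho\in L^2$. Moreover,
$$e_1:=\langle\Lambda Q,S\rangle>0,\qquad\langle Q',G\rangle<0,\qquad\langle Q,\rho\rangle=-e_1,\qquad\langle Q,\Lambda Q\rangle=0.\tag{B.1}$$
From $[D,\Lambda]=D$ we obtain the first of the following identities. Pairing it with $S$ gives the second.
$$\begin{gathered}L_-\Lambda S-\Lambda Q=\Lambda^2Q-S+2QS\Lambda Q,\\ \langle S,\Lambda^2Q\rangle-\tfrac12\|S\|_2^2+\int QS^2\Lambda Q=-\frac{e_1}2 .\end{gathered}\tag{B.2}$$
Let $\operatorname{Scal}(f)=\langle f,Q\rangle^2+\langle f,S\rangle^2+\langle f,G\rangle^2+\langle f,i\rho\rangle^2$. The coercivity estimate [9, Lemma B.4] states that
$$\langle Lf,f\rangle\ge c_1\|f\|_{H^{1/2}}^2-c_1^{-1}\operatorname{Scal}(f)\tag{B.3}$$
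for some $c_1>0$ and all $f\in H^{1/2}$.

For $A\ge1$, let $\psi_A(y)=A\arctan(y/A)$. Let $H_A$ be the multiplier with symbol $i\psi_A(\xi)$, and set
$$\Lambda_A=\tfrac12(\psi_AH_A+H_A\psi_A).$$
This operator is real, skew-adjoint, and bounded on $L^2$ and $H^{1/2}$. Its commutators with $D$, $\partial_y$ and $\Lambda$ are bounded on $L^2$, by Lemma A.1(i) and the boundedness of $y\psi_A'$. Thus
$$\mathcal H_A(f)=\|f\|_2^2+\langle[D,\Lambda_A]f,f\rangle-\langle(V+yV'+[V,\Lambda_A])f,f\rangle$$
is a bounded quadratic form on $L^2$.

**Lemma B.1.** *There are $A\geq1$ and $c>0$ such that $\mathcal H_A(f)\ge c\|f\|_2^2-c^{-1}\operatorname{Scal}(f)$ for all $f\in L^2$.*

Throughout the paper, $A$ is fixed in this way and $\mathcal H=\mathcal H_A$.

*Proof.* The proof is a compactness argument, in the spirit of [9, Proposition B.1]. We have $\|\widehat{\psi_A'}\|_1\lesssim1$ and $\|\widehat{\psi_A''}\|_1\lesssim A^{-1}$. Lemma A.1(iii) gives
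$$\langle[D,\Lambda_A]f,f\rangle=\int\psi_A'\big||H_A|^{1/2}f\big|^2+O(A^{-1}\|f\|_2^2).\tag{B.4}$$
Next,
$$[Q,\Lambda_A]=[\psi_AQ,H_A]+\tfrac12\big(Q[H_A,\psi_A]+[H_A,\psi_A]Q\big).$$
Since $(\psi_AQ)'$ is bounded in $H^1$, these self-adjoint operators are bounded uniformly in $A$, by Lemma A.1(i). As $A\to\infty$ they converge strongly to $-yQ'$, because $\Lambda_Ag\to\Lambda g$ in $L^2$ for $g\in C_c^\infty$. Also
$$\langle[Q^2,\Lambda_A]g,g\rangle=2\langle[Q,\Lambda_A]Qg,g\rangle.\tag{B.5}$$

Suppose the lemma fails. Then there are $f_n$ with $\|f_n\|_2=1$ and
$$\mathcal H_n(f_n)+n\operatorname{Scal}(f_n)\le1/n.$$
By (B.4) and (B.5), $\operatorname{Scal}(f_n)\to0$, and $g_n=(\psi_n')^{1/2}|H_n|^{1/2}f_n$ is bounded in $L^2$. Pass to a subsequence with $f_n\rightharpoonup f$, so that $\operatorname{Scal}(f)=0$. Testing against $C_c^\infty$ shows that $g_n\rightharpoonup D^{1/2}f$. In particular, $f\in H^{1/2}$.

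For $\chi\in C_c^\infty$, Lemma A.1(ii) shows that $|H_n|^{1/2}(\chi f_n)$ is bounded in $L^2$. Since $\psi_n(M)\to M$ for each $M>0$,
$$\limsup_n\int_{|\xi|>M}|\widehat{\chi f_n}|^2\lesssim1/M.$$
Thus $f_n\to f$ in $L^2_{\rm loc}$, and $Qf_n\to Qf$ in $L^2$. By (B.5), $\langle[V,\Lambda_n]f_n,f_n\rangle\to-\langle yV'f,f\rangle$. The other potential terms converge as well. Weak lower semicontinuity and (B.3) now give
$$\liminf_n\mathcal H_n(f_n)\ge1-\|f\|_2^2+\langle Lf,f\rangle\ge\min(1,c_1)>0.$$
This is a contradiction. ∎
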